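\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}

\title[Essential spectrum on warped product ends]{A short computation of the
essential spectrum of the Laplacian on $p$-forms for warped product ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Antoci's theorem on the essential
spectrum of the Laplace-Beltrami operator on $p$-forms for the complete
metrics $y^{2a}dy^2+y^{2b}d\theta^2_{\partial M}$. The proof also decides,
for an arbitrary boundary, whether $0$ belongs to the essential spectrum.
\end{abstract}

\maketitle

\section{Introduction}

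On a manifold with a warped product end, the spectrum of the Laplacian on
forms is traditionally studied by separation of variables, following Dodziuk
(\cite{Dodziuk}), Donnelly (\cite{Donnelly}) and Eichhorn (\cite{Eichhorn}).
Antoci (\cite{Antoci}) applied this method to the interior $M$ of a compact
$n$-dimensional manifold with boundary $N$, with a metric given near $N$ by
\begin{equation}\label{metric}
y^{2a}dy^2+y^{2b}d\theta_N^2=e^{-2(a+1)t}dt^2+e^{-2bt}d\theta_N^2 .
\end{equation}
Here $y=e^{-t}$ is a boundary defining function, $b\in\Real$, and $a\le-1$,
which is the condition for completeness. She determined the essential
spectrum of the Laplacian $\Delta^p_M$ on $p$-forms, up to the point $0$ in
general and completely when $M$ is a ball. Her proof distinguishes six ranges
of $(a,b)$ and three types of forms. It rests on the perturbation theory of
infinitely many Sturm-Liouville operators and coupled systems, whose
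eigenvalues must then be kept from accumulating.

The point $0$ is covered by other work. For $a=-1$, $b<0$ the metric is
conformally compact, and Mazzeo (\cite{Mazzeo}) found the essential spectrum
of such metrics by means of a pseudodifferential parametrix. For $b>0$ it was
found by Gol\'enia and Moroianu (\cite{GM}), who use the cusp
pseudodifferential calculus. For $a<-1$, $b>0$ there is also an analysis by
separation of variables, due to Hunsicker, Roidos and Strohmaier
(\cite{HRS}). Thus our contribution is the proof, not the statement.

Our starting point is that the answer is a half-line, possibly empty, with at
most one extra point. A single eigenform of $N$ suffices to fill the
half-line with Weyl sequences. To show that nothing lies below it, one needs
only a lower bound for $\|d\omega\|^2+\|\delta\omega\|^2$ near infinity, and
we obtain this bound for all test forms at once from the Cauchy-Schwarz
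inequality. No expansion into ordinary differential operators, perturbation
theory, pseudodifferential calculus or classification of $L^2$ harmonic forms
is needed.

Several of the ingredients are known, although we prove them here. The
estimate for $b<0$ is an instance of the integration by parts of Donnelly and
Xavier (\cite{DX}), in the improved form of Kasue (\cite{Kasue}) and
Ballmann and Br\"uning (\cite{BB}); Ballmann and Polymerakis (\cite{BP}) use
it to bound essential spectra from below. The estimate for $b\ge0$ replaces
by one inequality the splitting into low and high energy forms of
\cite{Lott}, \cite{GM} and \cite{HRS}. The closest argument is that of
\cite{HRS}, where the coupling term is controlled mode by mode. In the middle
degree we use the standard comparison of adjacent degrees (see
\cite{Antoci}, \cite{CL}), and test forms modelled on the harmonic forms of
\cite{Dodziuk}.

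We now describe the result. Put $\alpha_q=\frac{n-2q-1}{2}$, and let
$\kappa=-b$ if $a=-1$ and $\kappa=0$ if $a<-1$. For $0\le q\le n-1$ let
$\nu_q$ be the lowest eigenvalue of $\Delta^q_N$, which is zero exactly when
the Betti number $b_q(N)$ is not, and set
\begin{equation}\label{tau}
\tau_q=\begin{cases}
\nu_q&\text{if $b=0$,}\\
+\infty&\text{if $b>0$ and $b_q(N)=0$,}\\
\kappa^2\alpha_q^2&\text{otherwise.}
\end{cases}
\end{equation}
Let $\tau_{-1}=\tau_n=+\infty$ and $T_p=\min\{\tau_p,\tau_{p-1}\}$. We shall
prove that, for $0\le p\le n$,
$$\sess(\Delta^p_M)=\begin{cases}
\{0\}\cup[T_p,+\infty)&\text{if $a=-1$, $b<0$ and $p=n/2$,}\\
[T_p,+\infty)&\text{otherwise,}
\end{cases}$$
where $[+\infty,+\infty)$ stands for the empty set.

Section 2 collects the general facts that we use. In section 3 we write the
operators on the end and construct the half-line. Sections 4 and 5 complete
the proof for $b\ge0$ and $b<0$ respectively, and section 6 specializes the
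result to the ball.

\section{Preliminaries and notation}

Forms are complex valued, and $\|\cdot\|$ is the $L^2$ norm on $M$. Since $M$
is complete, $D=d+\delta$ and $\Delta_M=D^2$ are essentially selfadjoint on
smooth compactly supported forms (\cite{Chernoff}). We use the same symbols
for their closures, which again satisfy $\Delta_M=D^2$. In particular, a
smooth form $\omega$ lies in the domain of $D$ if $\omega$ and $D\omega$ are
in $L^2$.

By Weyl's criterion (see \cite{Weidmann}), $\lambda$ is in the essential
spectrum of a selfadjoint operator $H$ if and only if there is a \emph{Weyl
sequence} for $\lambda$: a sequence of unit vectors $\omega_j$, tending weakly
to $0$, with $(H-\lambda)\omega_j\to0$. It may be chosen in any core of $H$.
Apart from this we use only the spectral theorem, local elliptic estimates,
Rellich's theorem and Hodge theory on the closed manifold $N$.

We parametrize the end by arc length, setting $r=t$ if $a=-1$ and
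$r=e^{|a+1|t}/|a+1|$ if $a<-1$. The complement of a compact subset of $M$
becomes $(r_0,+\infty)\times N$, and (\ref{metric}) becomes
$$dr^2+f(r)^2d\theta_N^2,\qquad f=e^{-bt}.$$
A prime denotes $\partial_r$. The function $h=f'/f$ equals $-b$ if $a=-1$ and
$-b/(|a+1|r)$ if $a<-1$. Hence, as $r\to+\infty$,
\begin{equation}\label{limits}
h\to\kappa,\qquad h'\to0,\qquad
\kappa^2\alpha_q^2+\nu_qf^{-2}\to\tau_q\quad(0\le q\le n-1).
\end{equation}

The next lemma is the easy half of the decomposition principle (compare
\cite{Eichhorn}).

\begin{lem}\label{lower}
Suppose that, for some $R>r_0$, we have $\|D\omega\|^2\ge\gamma\|\omega\|^2$
for all smooth $p$-forms $\omega$ with compact support in $\{r>R\}$. Then
$\sess(\Delta^p_M)\subseteq[\gamma,+\infty)$.
\end{lem}

\begin{proof}
Let $\{\omega_j\}$ be a Weyl sequence for $\lambda$ consisting of smooth
compactly supported forms. Then $\|D\omega_j\|^2\to\lambda$, so by
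ellipticity the sequence is bounded in $W^{1,2}_{\rm loc}$. Being weakly
null, it tends to $0$ in $L^2_{\rm loc}$ by Rellich's theorem. Let $\chi$ be a
smooth function supported in $\{r>R\}$ and equal to $1$ for large $r$. Then
$\|\chi\omega_j\|\to1$ and
$\|D(\chi\omega_j)-\chi D\omega_j\|=\|\,|d\chi|\,\omega_j\|\to0$. Taking
$0\le\chi\le1$, we get
$\gamma\le\limsup_j\|D(\chi\omega_j)\|^2\le\lambda$.
\end{proof}

\section{Splitting of forms on the end}

Every $p$-form on the end can be written uniquely as
$$\omega=f^{-\alpha_p}u+f^{-\alpha_{p-1}}\,dr\wedge v,$$
where $u$ is a $p$-form and $v$ a $(p-1)$-form on $N$, both depending on $r$.
We write $\omega=(u,v)$, and use the corresponding notation in every degree.
If $p=0$ the terms containing $v$ are to be omitted below, and if $p=n$ those
containing $u$. From now on $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote
the $L^2$ norm and product on $N$. On the slice $\{r\}\times N$, the squared
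$L^2$ norm of a $q$-form is multiplied by $f^{n-1-2q}=f^{2\alpha_q}$.
Therefore
\begin{equation}\label{norm}
\|\omega\|^2=\int\left(|u|^2+|v|^2\right)dr .
\end{equation}

\begin{lem}
For a smooth $p$-form $(u,v)$ we have
\begin{align}
d(u,v)&=\left(f^{-1}d_Nu,\ \ u'-\alpha_phu-f^{-1}d_Nv\right),\label{d}\\
\delta(u,v)&=\left(-v'-\alpha_{p-1}hv+f^{-1}\delta_Nu,\ \
-f^{-1}\delta_Nv\right),\label{delta}\\
\Delta_M(u,v)&=\left(-u''+V_1u+f^{-2}\Delta_Nu,\ \
-v''+V_2v+f^{-2}\Delta_Nv\right)\label{Delta}\\
&\qquad-2hf^{-1}\left(d_Nv,\ \delta_Nu\right),\notag
\end{align}
where $V_1=\alpha_p^2h^2+\alpha_ph'$ and
$V_2=\alpha_{p-1}^2h^2-\alpha_{p-1}h'$.
\end{lem}

\begin{proof}
Formula (\ref{d}) follows from $d=d_N+dr\wedge\partial_r$ and
$\alpha_{q+1}=\alpha_q-1$. Taking the adjoint of (\ref{d}), written in degree
$p-1$, with respect to (\ref{norm}) gives (\ref{delta}). Composing the two,
we find that the components of $(\delta d+d\delta)(u,v)$ are
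\begin{multline*}
-(\partial_r+\alpha_ph)(\partial_r-\alpha_ph)u+f^{-2}\Delta_Nu\\
+\left[(\partial_r+\alpha_ph)f^{-1}
-f^{-1}(\partial_r+\alpha_{p-1}h)\right]d_Nv
\end{multline*}
and
\begin{multline*}
-(\partial_r-\alpha_{p-1}h)(\partial_r+\alpha_{p-1}h)v+f^{-2}\Delta_Nv\\
+\left[(\partial_r-\alpha_{p-1}h)f^{-1}
-f^{-1}(\partial_r-\alpha_ph)\right]\delta_Nu .
\end{multline*}
Both operators in square brackets are multiplication by
$(-1+\alpha_p-\alpha_{p-1})hf^{-1}=-2hf^{-1}$.
\end{proof}

One inclusion now follows for all values of the parameters.

\begin{prop}\label{half}
For $0\le p\le n$, $[T_p,+\infty)\subseteq\sess(\Delta^p_M)$.
\end{prop}

\begin{proof}
Suppose that $\tau_p<+\infty$, and let $\lambda=\tau_p+\xi^2$ with
$\xi\in\Real$. Take a $p$-form $\phi$ on $N$ with $|\phi|=1$ and
$\Delta_N\phi=\nu_p\phi$, so that $|\delta_N\phi|^2\le\nu_p$. Fix
$\eta\in C_c^\infty(1,2)$ of $L^2$ norm $1$ and put, for large $j$,
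$$w_j(r)=j^{-1/2}\eta(r/j)\,e^{i\xi r},\qquad\omega_j=(w_j\phi,0).$$
The $\omega_j$ are unit vectors tending weakly to $0$. By (\ref{Delta}),
\begin{multline*}
\|(\Delta_M-\lambda)\omega_j\|\le\|w_j''+\xi^2w_j\|_{L^2(\Real)}\\
+\sup_{r\ge j}\left|V_1+\nu_pf^{-2}-\tau_p\right|
+2\sqrt{\nu_p}\,\sup_{r\ge j}|h|f^{-1}.
\end{multline*}
The first term is $O(1/j)$, and the second tends to $0$ by (\ref{limits}). So
does the third: if $b<0$ then $f\to+\infty$, if $b=0$ then $h=0$, and if
$b>0$ then $\nu_p=0$ because $\tau_p$ is finite. Hence
$[\tau_p,+\infty)\subseteq\sess(\Delta^p_M)$. If $\tau_{p-1}<+\infty$, the
same computation with $(0,w_j\phi)$, where $\phi$ is now a $(p-1)$-eigenform
for $\nu_{p-1}$, gives $[\tau_{p-1},+\infty)\subseteq\sess(\Delta^p_M)$.
\end{proof}

\section{The case $b\ge0$}

In this case $f'=hf\to0$, since $h=0$ for $b=0$ and $f\to0$ for $b>0$. This
makes the last term of (\ref{Delta}) negligible with respect to
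$f^{-2}\Delta_N$.

\begin{lem}\label{thin}
Let $b\ge0$. Then $\sess(\Delta^p_M)\subseteq[T_p,+\infty)$.
\end{lem}

\begin{proof}
Choose $\mu>0$ such that $\Delta_N$ has no eigenvalue in $(0,\mu^2)$, and put
$\eps(r)=2|f'(r)|/\mu$. Take $R$ so large that $\eps<1$ for $r>R$. Let
$\omega=(u,v)$ be smooth with compact support in $\{r>R\}$, and set
$$E(r)=\langle\Delta_Nu,u\rangle+\langle\Delta_Nv,v\rangle
\ge\nu_p|u|^2+\nu_{p-1}|v|^2 .$$
Let $u^\perp$ be $u$ minus its harmonic part. Exact forms are orthogonal to
harmonic ones, so
$$2\mu\,|\langle d_Nv,u\rangle|=2\mu\,|\langle d_Nv,u^\perp\rangle|
\le\mu^2|u^\perp|^2+|d_Nv|^2\le E .$$
Now pair (\ref{Delta}) with $\omega$. The second derivatives in $r$ give a
nonnegative integral, and the last term gives the integrand
$-4hf^{-1}\operatorname{Re}\langle d_Nv,u\rangle\ge-\eps f^{-2}E$. Thus
\begin{multline*}
\|D\omega\|^2\ge\int\left(V_1+(1-\eps)\nu_pf^{-2}\right)|u|^2\,dr\\
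+\int\left(V_2+(1-\eps)\nu_{p-1}f^{-2}\right)|v|^2\,dr .
\end{multline*}
Since $\eps\to0$, the two coefficients tend to $\tau_p$ and $\tau_{p-1}$ by
(\ref{limits}). Hence Lemma \ref{lower} applies to every $\gamma<T_p$, with
$R$ large enough.
\end{proof}

Together with Proposition \ref{half} this gives
$\sess(\Delta^p_M)=[T_p,+\infty)$. Reading off $T_p$ from (\ref{tau}), we
obtain:

\begin{thm}\label{thmplus}
Let $a\le-1$, $b\ge0$, $0\le p\le n$.
\begin{enumerate}
\item If $b=0$, then $\sess(\Delta^p_M)=[\overline\lambda,+\infty)$, where
$\overline\lambda$ is the lowest eigenvalue of $\Delta_N$ on forms of degrees
$p$ and $p-1$.
\item If $b>0$ and $b_p(N)=b_{p-1}(N)=0$, then $\sess(\Delta^p_M)=\emptyset$.
\item If $b>0$ and at least one of these Betti numbers is nonzero, then
$\sess(\Delta^p_M)=[0,+\infty)$ for $a<-1$, while for $a=-1$
$$\sess(\Delta^p_M)=\Bigg[\min_{\substack{q\in\{p-1,p\}\\ b_q(N)\ne0}}
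\left(\frac{n-2q-1}{2}\right)^2b^2,\ +\infty\Bigg).$$
\end{enumerate}
\end{thm}

\section{The case $b<0$}

If $a<-1$, then $T_p=0$, and Proposition \ref{half} already gives
$\sess(\Delta^p_M)=[0,+\infty)$ because $\Delta^p_M\ge0$. In the three lemmas
below we therefore take $a=-1$. Then $h=\kappa=|b|$, $f=e^{\kappa r}$ and
$$T_p=\kappa^2\min\{\alpha_p^2,\alpha_{p-1}^2\}.$$
This formula is valid also for $p=0$ and $p=n$, since
$|\alpha_{-1}|>|\alpha_0|$ and $|\alpha_n|>|\alpha_{n-1}|$.

\subsection{The case $p\ne n/2$}
Here we use the integration by parts of Donnelly and Xavier.

\begin{lem}\label{wide}
Let $a=-1$, $b<0$, $p\ne n/2$. Then
$\sess(\Delta^p_M)\subseteq[T_p,+\infty)$.
\end{lem}

\begin{proof}
Let $\omega=(u,v)$ be smooth with compact support in the end, and put
$$A=u'-\kappa\alpha_pu-f^{-1}d_Nv,\qquad
B=-v'-\kappa\alpha_{p-1}v+f^{-1}\delta_Nu .$$
By (\ref{d}) and (\ref{delta}) these are components of $d\omega$ and
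$\delta\omega$, so $\int(|A|^2+|B|^2)\,dr\le\|D\omega\|^2$. Moreover,
$$\operatorname{Re}\int\left(\langle A,u\rangle+\langle B,v\rangle\right)dr
=-\kappa\int\left(\alpha_p|u|^2+\alpha_{p-1}|v|^2\right)dr,$$
because the terms in $u'$ and $v'$ are total derivatives and the terms in
$d_N$ and $\delta_N$ cancel. Now $\alpha_{p-1}=\alpha_p+1$, and $2\alpha_p$
is an integer different from $-1$. Hence $\alpha_p$ and $\alpha_{p-1}$ are
both nonnegative or both nonpositive, and the right-hand side has absolute
value at least $\sqrt{T_p}\,\|\omega\|^2$. By the Cauchy-Schwarz inequality
the left-hand side has absolute value at most $\|D\omega\|\,\|\omega\|$. So
Lemma \ref{lower} applies with $\gamma=T_p$.
\end{proof}

\subsection{The case $p=n/2$}
Now $\alpha_p=-\frac12$, $\alpha_{p-1}=\frac12$ and
$T_{p-1}=T_p=T_{p+1}=\kappa^2/4$.

\begin{lem}\label{gap}
Let $a=-1$, $b<0$, $p=n/2$. Then $\sess(\Delta^p_M)$ does not meet
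$(0,\kappa^2/4)$.
\end{lem}

\begin{proof}
Fix $0<\gamma<\kappa^2/4$, and let ${\mathcal E}^q$ be the spectral subspace
of $\Delta^q_M$ for $(0,\gamma]$. The operator $D$ commutes with the spectral
projections of $\Delta_M=D^2$ and has no kernel on ${\mathcal E}^p$. It
therefore maps ${\mathcal E}^p$ injectively into
${\mathcal E}^{p-1}\oplus{\mathcal E}^{p+1}$. The latter space is finite
dimensional, because by Lemma \ref{wide} the compact interval $[0,\gamma]$
misses $\sess(\Delta^{p\pm1}_M)$. So ${\mathcal E}^p$ is finite dimensional
for every such $\gamma$.
\end{proof}

\begin{lem}\label{zero}
Let $a=-1$, $b<0$, $p=n/2$. Then $0\in\sess(\Delta^p_M)$.
\end{lem}

\begin{proof}
Since $0\le p-1<\dim N$, the coexact $(p-1)$-forms on $N$ form an infinite
dimensional space. It contains an orthonormal sequence of eigenforms $\phi_j$
with eigenvalues $\mu_j^2$, where $0<\mu_j\to+\infty$. The forms
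$\psi_j=\mu_j^{-1}d_N\phi_j$ are also orthonormal, and
$$d_N\phi_j=\mu_j\psi_j,\quad\delta_N\psi_j=\mu_j\phi_j,\quad
d_N\psi_j=0,\quad\delta_N\phi_j=0 .$$
Fix $R>r_0+1$ and a smooth function $\chi(r)$ that vanishes near $r_0$ and
equals $1$ for $r\ge R-1$. Put
$$g_j(r)=\exp\left(-\frac{\kappa r}{2}
+\frac{\mu_j}{\kappa}\left(e^{-\kappa R}-e^{-\kappa r}\right)\right),\qquad
\omega_j=(\chi g_j\psi_j,\ \chi g_j\phi_j).$$
The $\omega_j$ are in $L^2$ and mutually orthogonal. Since
$g_j'+\frac\kappa2g_j=\mu_jf^{-1}g_j$, formulas (\ref{d}) and (\ref{delta})
give
$$d\omega_j=(0,\ \chi'g_j\psi_j),\qquad
\delta\omega_j=(-\chi'g_j\phi_j,\ 0).$$
On the support of $\chi'$ we have $g_j\to0$ uniformly, so
$\|D\omega_j\|\to0$. For $r\ge R$ we have $g_j\ge e^{-\kappa r/2}$, so
$\|\omega_j\|$ is bounded away from $0$. Hence the forms
$\omega_j/\|\omega_j\|$ are a Weyl sequence for $0$ for the operator
$(\Delta^p_M)^{1/2}$, and $0\in\sess(\Delta^p_M)$.
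\end{proof}

Proposition \ref{half} and Lemmas \ref{wide}, \ref{gap} and \ref{zero} yield:

\begin{thm}\label{thmminus}
Let $a\le-1$, $b<0$, $0\le p\le n$.
\begin{enumerate}
\item If $a<-1$, then $\sess(\Delta^p_M)=[0,+\infty)$.
\item If $a=-1$ and $p\ne n/2$, then
$$\sess(\Delta^p_M)=\left[\frac{b^2}{4}
\min\left\{(n-2p-1)^2,(n-2p+1)^2\right\},\ +\infty\right).$$
\item If $a=-1$ and $p=n/2$, then
$\sess(\Delta^p_M)=\{0\}\cup[b^2/4,+\infty)$.
\end{enumerate}
\end{thm}

\section{The case of the ball: $N=\Sphere^{n-1}$}

Theorems \ref{thmplus} and \ref{thmminus} contain the theorems of sections 4
and 5 of \cite{Antoci}. Since they also account for the point $0$, the final
theorem of that paper requires no use of rotational symmetry. It is enough to
note that $b_q(\Sphere^{n-1})\ne0$ exactly for $q=0$ and $q=n-1$, and that
$\alpha_q^2=\left(\frac{n-1}{2}\right)^2$ for both values.

\begin{thm}
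Let $M$ be the open unit ball of $\Real^n$, with a metric of the form
(\ref{metric}) near $\Sphere^{n-1}$, where $a\le-1$. Let $0\le p\le n$.
\begin{enumerate}
\item If $b<0$, then $\sess(\Delta^p_M)$ is given by Theorem \ref{thmminus}.
\item If $b=0$, then $\sess(\Delta^p_M)=[\overline\lambda,+\infty)$, where
$\overline\lambda$ is the lowest eigenvalue of $\Delta_{\Sphere^{n-1}}$ on
forms of degrees $p$ and $p-1$.
\item If $b>0$ and $1<p<n-1$, then $\sess(\Delta^p_M)=\emptyset$.
\item If $b>0$ and $p\in\{0,1,n-1,n\}$, then $\sess(\Delta^p_M)$ equals
$\big[\left(\frac{n-1}{2}\right)^2b^2,+\infty\big)$ for $a=-1$ and
$[0,+\infty)$ for $a<-1$.
\end{enumerate}
\end{thm}

\end{document}
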